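\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathfrak M}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hb}{\overline H}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\title{The realization problem for effective fronts in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\bf Key words.} Effective fronts, stable norm, periodic homogenization, Mather measures.\\
{\bf AMS subject classifications.} 35B27, 35F21, 37J51, 52A20.}

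\begin{document}

\begin{abstract}
Which convex bodies are effective fronts of continuous periodic media, or unit balls of stable norms of continuous periodic metrics? The classical obstruction is arithmetic: it forbids vertices in totally irrational directions. We show that in every dimension $n\ge 4$ there is an obstruction of another kind. A dense family of centrally symmetric convex bodies, none of which has a vertex, cannot be realized with any period lattice. The result covers all continuous convex coercive Hamiltonians with strictly convex sublevel sets. We obtain Mather measures by separation in a space of generalized Lagrangians, and compare the measures of pairwise adjacent facets through the area formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A front moving in $\R^n$ with a continuous, positive, periodic normal velocity $a$ is governed by the equation
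\[ u_t+a(x)\,|Du|=0 .\]
For large $t$, the region reached from a point looks like $tB$, where $B$ is a centrally symmetric convex body called the \emph{effective front}. It is the unit ball of the stable norm of the metric $a^{-2}|dx|^2$. Its polar body is the sublevel set $\{\Hb\le 1\}$ of the effective Hamiltonian, see Appendix~\ref{stable}.

The \emph{realization problem} asks which bodies $B$ arise in this way. In stationary first passage percolation all of them do \cite{HM}. Jing, Tran and Yu \cite{JTY1} asked whether this remains true for continuous periodic velocities. Tran and Yu answered negatively in the plane, and left open what restrictions hold when $n\ge3$, see \cite[Questions 1 and 4]{TY}.

On the positive side, every symmetric polytope with vertices in rational directions is an effective front. For $n\ge3$ this goes back to Hedlund's example \cite{He,BB,JTY1}, and for $n=2$ it is proved in \cite{JTY2}.

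On the negative side, a planar effective front has no corner in an irrational direction. This is due to Bangert \cite{Ba} for smooth metrics and to Tran and Yu \cite{TY} for continuous ones. In higher dimensions, Burago, Ivanov and Kleiner \cite{BIK} proved for $C^3$ metrics that $B$ has no vertex with rationally independent coordinates. Massart \cite{Ma} refined this for Tonelli Lagrangians.

These obstructions sit at the vertices of $B$, and they depend on the position of $B$ with respect to the period lattice. One might therefore expect a body without vertices to be realizable in the continuous class, at least if the lattice can be chosen freely. We prove that this is false.

\smallskip

{\bf Theorem.} {\em Let $n\ge4$. Every centrally symmetric convex body in $\R^n$ is a limit of centrally symmetric convex bodies which have no vertex and which, whatever the period lattice, are not the effective front of any continuous periodic velocity.}

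\smallskip

The same bodies are excluded for all continuous periodic Riemannian metrics. More generally, they are excluded for all Hamiltonians satisfying \eqref{A1}--\eqref{A3} below, at any level above $\min\Hb$, see Theorem~\ref{main}. Each of them is the convex hull of a smooth body, four small balls and two opposite $C^1$ arcs.

There is no Hamiltonian flow in this generality, and we work with measures instead. We follow Ishii and Siconolfi \cite{IS}, who built on \cite{IMT} to study the vanishing discount problem. Their idea is to place the Lagrangian on the boundary of the convex set of generalized Lagrangians admitting a subsolution, and to find Mather measures in the normal cone. Continuity of the data is all that this requires. We also pass to limits of Lagrangians converging in no strong sense, so we record in the constraints on the measures the subsolutions that they calibrate.

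A vertex of $B$ corresponds to a facet of the polar body. The subsolutions with slopes in that facet define a Lipschitz map of the torus. If the vertex is totally irrational, this map sends a Mather measure to the Lebesgue measure, so its Jacobian has integral at least one. Strict convexity of the sublevel sets of $H$ pushes in the opposite direction, because it keeps the gradients of these subsolutions close together. For a single facet this is already a contradiction, which gives as a by-product the result of \cite{BIK} without smoothness (Corollary~\ref{novertex}).

For many small facets the Jacobians could add up over the same region of the torus, and the argument gives no useful bound. Our main point is that this cannot happen when the facets are \emph{pairwise adjacent}. The Jacobian matrices are then linked by rank-one relations, and all of them come from a single affine map. This yields a bound on the total volume of the facets which is independent of their number, see Theorem~\ref{volume}. From dimension four on, there are convex bodies with arbitrarily many pairwise adjacent facets. A category argument turns them into examples without vertices.

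Several ingredients have earlier sources. Subsolutions are used as coordinates in \cite{BIK}. Their equidistribution under nonresonant Mather measures appears, for smooth Hamiltonians, in Evans and Gomes \cite{EG}. Closed measures were introduced in Aubry--Mather theory by Ma\~n\'e \cite{Mane}. The rank-one relations are of the kind familiar from \cite{BJ}, and our arcs are modelled on the moment curve, which generates the cyclic polytopes \cite{Ga}.

We do not characterize the realizable bodies, and we do not know whether the theorem holds for $n=3$.

\section{Setting}

We write $\T^n=\R^n/\Z^n$, with $n\ge2$, and denote by $|E|$ the Lebesgue measure of a set $E$. The integral of $f$ with respect to a measure $\mu$ is written $\langle\mu,f\rangle$. A vector $\omega$ is \emph{resonant} if $k\cdot\omega=0$ for some $k\in\Z^n\setminus\{0\}$.

A \emph{convex body} is a compact convex set with the origin in its interior. Convergence of convex bodies refers to the Hausdorff distance. Let $B$ be a convex body and $K=B^\circ$ its polar. For $\omega\in\partial B$ we set
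\[ F(\omega)=\{P\in K\mid P\cdot\omega=1\}.\]
If $F(\omega)$ has dimension $n-1$, we call it a \emph{facet} of $K$ with normal $\omega$, and we call $\omega$ a \emph{vertex} of $B$. Vertices are extreme points of $B$, so no three of them are collinear. Two facets are \emph{adjacent} if their intersection has dimension $n-2$. We denote by $C(F)$ the convex hull of $F\cup\{0\}$.

The Hamiltonians $H:\R^n\times\R^n\to\R$ under consideration have the following properties.
\[\tag{A1}\label{A1}
\begin{minipage}{0.8\textwidth}
$H$ is continuous, and periodic in $x$ with respect to a lattice $\Lambda$.
\end{minipage}\]
\[\tag{A2}\label{A2}
\begin{minipage}{0.8\textwidth}
$H$ is convex in $p$, and $H(x,p)\to+\infty$ as $|p|\to\infty$, uniformly in $x$.
\end{minipage}\]
\[\tag{A3}\label{A3}
\begin{minipage}{0.8\textwidth}
$H\big(x,\frac{p+p'}2\big)<\max\{H(x,p),H(x,p')\}$ whenever $p\ne p'$.
\end{minipage}\]
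The effective Hamiltonian $\Hb(P)$ is the least $c$ for which the inequality $H(x,P+Dv)\le c$ holds a.e.\ for some $\Lambda$-periodic Lipschitz function $v$. It is convex and coercive, see \cite{Tr}.

\begin{Definition}
A convex body $B$ is realizable if $B^\circ=\{\Hb\le c\}$ for some lattice $\Lambda$, some $H$ satisfying \eqref{A1}--\eqref{A3}, and some $c>\min\Hb$.
\end{Definition}

This notion is invariant under linear changes of coordinates. Effective fronts and unit balls of stable norms are realizable, see Appendix~\ref{stable}. Without \eqref{A3}, every convex body would be realized by a Hamiltonian independent of $x$.

It is convenient to replace $H$ by the support function of its sublevel sets. By a \emph{metric} we mean a continuous function $\Phi:\T^n\times\R^n\to\R$ which is convex and positively $1$-homogeneous in $q$, and positive for $q\neq0$. We put
\[ Z_\Phi(x)=\{p\mid p\cdot q\le\Phi(x,q)\ \text{for all } q\},\qquad R_\Phi=\max\{\Phi(x,q)\mid x\in\T^n,\ |q|=1\}.\]
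A \emph{subsolution for $\Phi$ with slope $P$} is a Lipschitz function $u$ on $\R^n$ such that $u-P\cdot x$ is $\Z^n$-periodic and $Du(x)\in Z_\Phi(x)$ a.e. The slopes of subsolutions form a convex body $K(\Phi)$.

If $u$ is a subsolution, its standard mollifications $u^r$ have the same slope. By uniform continuity of $\Phi$ on $\T^n\times\{|q|=1\}$, they satisfy
\begin{equation}\label{moll}
Du^r(x)\cdot q\le(1+o(1))\,\Phi(x,q)\qquad\text{as } r\to0,
\end{equation}
uniformly in $(x,q)$. In particular, every interior point of $K(\Phi)$ is the slope of a $C^1$ subsolution.

We call $\Phi$ \emph{strict} if all the sets $Z_\Phi(x)$ are strictly convex. For $t>0$, let $\delta_\Phi(t)$ be the supremum of $|p-p'|$ over all $x$ and all $p,p'\in Z_\Phi(x)$ such that
\[ \min\{p\cdot q,\ p'\cdot q\}\ge(1-t)\,\Phi(x,q)\qquad\text{for some } q\ne0 .\]
A compactness argument gives
\begin{equation}\label{strict}
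\lim_{t\to0}\delta_\Phi(t)=0\qquad\text{if $\Phi$ is strict.}
\end{equation}

\begin{Proposition}\label{reduce}
If $B$ is realizable, there are an invertible matrix $A$ and a strict metric $\Phi$ with $AB^\circ=K(\Phi)$.
\end{Proposition}

\begin{proof}
A linear change of variables turns $\Lambda$ into $\Z^n$ and $B^\circ$ into $AB^\circ$. The origin is interior to $\{\Hb\le c\}$ and $c>\min\Hb$, so $\Hb(0)<c$ by convexity. Mollification then provides a smooth periodic $v$ with $H(x,Dv)<c$ everywhere. The sets
\[ Z(x)=\{p\mid H(x,p+Dv(x))\le c\}\]
are convex bodies, and they are strictly convex by \eqref{A3}. Along each ray from the origin, the function $H(x,\cdot+Dv(x))-c$ changes sign at its only zero. Hence $Z(x)$ depends continuously on $x$. Its support function $\Phi$ is a strict metric, and $K(\Phi)=\{\Hb\le c\}$.
\end{proof}

Finally, given a metric $\Phi$ and $0<\eps\le1/2$, we define
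\[ \K(\Phi,\eps)=\text{closure of }\ \{K(\Phi')\mid \Phi'\text{ a metric with }(1-\eps)\Phi\le\Phi'\le\Phi\}.\]
Its elements are convex bodies lying between $(1-\eps)K(\Phi)$ and $K(\Phi)$. No common modulus of continuity is imposed on the metrics $\Phi'$.

\section{Generalized Lagrangians and Mather measures}

A compactly supported measure $\mu$ on $\T^n\times\R^n$ is \emph{closed} if $\langle\mu,D\psi\cdot q\rangle=0$ for all $\psi\in C^1(\T^n)$. This section adapts the construction of \cite{IS} to prove the following.

\begin{Theorem}\label{mather}
Let $\Phi$ be a metric and $P\in\partial K(\Phi)$. There is a closed probability measure $\mu$ on $S=\{\Phi=1\}$ whose rotation vector $\rho=\langle\mu,q\rangle$ satisfies
\[ P\cdot\rho=1,\qquad P'\cdot\rho\le1\quad\text{for all } P'\in K(\Phi).\]
\end{Theorem}

The set $S$ is compact. We regard the elements of $C(S)$ as generalized Lagrangians, and introduce the open convex cone
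\[ \G=\{f\in C(S)\mid D\psi(x)\cdot q<f(x,q)\ \text{on $S$, for some }\psi\in C^1(\T^n)\}.\]

\begin{Lemma}\label{boundary}
The function $L(x,q)=1-P\cdot q$ belongs to $\partial\G$.
\end{Lemma}

\begin{proof}
Let $u$ be a subsolution with slope $P$. Applying \eqref{moll} with $\psi=u^r-P\cdot x$, we see that $L+t\in\G$ for every $t>0$.

If $L\in\G$, then $(P+D\psi)\cdot q\le1-t$ on $S$ for some $\psi$ and some $t\in(0,1)$. This gives $P/(1-t)\in K(\Phi)$, which is impossible for a boundary point $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mather}]
By Lemma~\ref{boundary} and Theorem~\ref{separation}, there is a nonzero signed measure $\mu$ on $S$ with
\[ \langle\mu,f\rangle\ge\langle\mu,L\rangle\qquad\text{for all } f\in\overline\G .\]
Taking $f=0$ and $f=2L$ gives $\langle\mu,L\rangle=0$. The cone $\overline\G$ contains all nonnegative functions and all functions $\pm D\psi\cdot q$. Hence $\mu$ is nonnegative and closed. After normalization it is a probability measure, and $\langle\mu,L\rangle=0$ reads $P\cdot\rho=1$.

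If $u$ is a subsolution with slope $P'$, closedness and \eqref{moll} give $P'\cdot\rho=\langle\mu,Du^r\cdot q\rangle\le1+o(1)$.
\end{proof}

\section{Mather measures of a facet}

Throughout this section we fix a metric $\Phi$, a number $0<\eps\le 1/2$, a body $K\in\K(\Phi,\eps)$ and a finite set $\PP\subset K$. We put
\[ \Sigma=\{(x,q)\mid 1\le\Phi(x,q)\le(1-\eps)^{-1}\}.\]

Take metrics $\Phi_k$ with $(1-\eps)\Phi\le\Phi_k\le\Phi$ and $K(\Phi_k)\to K$. Take also $\sigma_k\to1$ such that $\sigma_kK$ lies in the interior of $K(\Phi_k)$. For $P\in\PP$, let $u_P^k$ be a $C^1$ subsolution for $\Phi_k$ with slope $\sigma_kP$ and $u^k_P(0)=0$. These functions are $R_\Phi$-Lipschitz. Along a subsequence, we therefore have
\[ v_P^k:=u_P^k-\sigma_kP\cdot x\ \longrightarrow\ v_P\qquad\text{uniformly, for all } P\in\PP .\]
Then $u_P:=v_P+P\cdot x$ is a subsolution for $\Phi$ with slope $P$. The same functions $u_P$ will serve for all the facets of $K$.

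\begin{Theorem}\label{facet}
Let $F$ be a facet of $K$ with nonresonant normal $\omega$. Assume that $\PP_F=\PP\cap F$ contains a basis of $\R^n$. Then there are a Lipschitz map $\Psi:\T^n\to\T^n$ and a probability measure $\mu$ on $\Sigma$, with first marginal $m$, such that:
\begin{itemize}
\item[\bf(i)] $m(E)\le\int_E|\det D\Psi|\,dx$ for every Borel set $E\subset\T^n$; in particular $m$ is absolutely continuous;
\item[\bf(ii)] $Du_P=(D\Psi)^TP$ holds $m$-a.e., for every $P\in\PP_F$;
\item[\bf(iii)] $\langle\mu,\Phi-Du_P\cdot q\rangle\le2\eps$ for every $P\in\PP_F$.
\end{itemize}
\end{Theorem}

We write $v=(v_P)_{P\in\PP_F}$. For a $C^1$ function $f(x,y)$ on $\T^n\times\R^{\PP_F}$ we define the continuous function
\[ Xf(x,q)=D_xf(x,v(x))\cdot q+\sum_{P\in\PP_F}\frac{\partial f}{\partial y_P}(x,v(x))\,(1-P\cdot q).\]
Formally, this is the derivative of $f(x,v(x))$ along a curve with velocity $q$ on which every $u_P$ grows at unit rate. Let $\MM_F$ be the set of probability measures $\mu$ on $\Sigma$ such that
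\begin{equation}\label{constraint}
\langle\mu,Xf\rangle=0\qquad\text{for all such } f .
\end{equation}
It is convex and weakly compact. We need two lemmas.

\begin{Lemma}\label{nonempty}
The set $\MM_F$ is not empty.
\end{Lemma}

\begin{proof}
Let $P_*$ lie in the relative interior of $F$, and choose $t_k\to1$ with $t_kP_*\in\partial K(\Phi_k)$. Let $\mu_k$ and $\rho_k$ be given by Theorem~\ref{mather} for $\Phi_k$ and $t_kP_*$. The measures $\mu_k$ are supported in $\Sigma$, so a subsequence converges weakly to some $\mu$.

The limit $\rho$ of the $\rho_k$ satisfies $P_*\cdot\rho=1$, and $P\cdot\rho\le1$ on $K$. Since $P_*$ is relatively interior to the facet, $\rho=\omega$.

Let $P\in\PP_F$. We have $Du_P^k\cdot q\le1$ on the support of $\mu_k$, while
\[ \langle\mu_k,Du_P^k\cdot q\rangle=\sigma_kP\cdot\rho_k\to1 .\]
It follows that $\langle\mu_k,|1-Du^k_P\cdot q|\rangle\to0$, and hence
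\[ \big\langle\mu_k,\ |Dv_P^k\cdot q-(1-P\cdot q)|\,\big\rangle\to0 .\]
We now test the closedness of $\mu_k$ with the $C^1$ function $x\mapsto f\big(x,(v_P^k(x))_{P\in\PP_F}\big)$. Letting $k\to\infty$ gives \eqref{constraint}.
\end{proof}

Let $P_1,\dots,P_n\in\PP_F$ be a basis, and $b_1,\dots,b_n$ the dual basis. Since $P_i\cdot\omega=1$ for all $i$, we have $\sum_ib_i=\omega$. We define
\[ \Psi(x)=\sum_iu_{P_i}(x)\,b_i=x+\sum_iv_{P_i}(x)\,b_i .\]
This induces a Lipschitz map of $\T^n$, which we denote by the same letter.

\begin{Lemma}\label{extreme}
Let $\mu$ be an extreme point of $\MM_F$ and let $P\in\PP_F$. Then the periodic function $w_P=u_P-P\cdot\Psi$ is $\mu$-a.e.\ constant.
\end{Lemma}

\begin{proof}
Write $P=\sum_i\lambda_iP_i$. Pairing with $\omega$ gives $\sum_i\lambda_i=1$. We have $w_P(x)=\ell(v(x))$, where $\ell(y)=y_P-\sum_i\lambda_iy_{P_i}$, and
\[ X\ell=(1-P\cdot q)-\sum_i\lambda_i(1-P_i\cdot q)=0 .\]
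Let $h:\R\to(0,1)$ be smooth and strictly increasing. The chain rule gives $X\big((h\circ\ell)f\big)=h(w_P)\,Xf$. Therefore both $h(w_P)\mu$ and $(1-h(w_P))\mu$ satisfy \eqref{constraint}. Their sum is $\mu$, so by extremality they are multiples of $\mu$. Thus $h(w_P)$, and hence $w_P$, is $\mu$-a.e.\ constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{facet}]
By Lemma~\ref{nonempty} and the Krein--Milman theorem, $\MM_F$ has an extreme point $\mu$.

For $\chi\in C^1(\T^n)$, take $f(x,y)=\chi\big(x+\sum_iy_{P_i}b_i\big)$. Since $q+\sum_i(1-P_i\cdot q)\,b_i=\omega$, condition \eqref{constraint} becomes
\[ \int\omega\cdot D\chi(\Psi(x))\,dm=0 .\]
We choose $\chi(x)=e^{2\pi i k\cdot x}$ and use that $\omega$ is nonresonant. All Fourier coefficients of the image measure $\Psi_\#m$ with $k\ne0$ vanish, so $\Psi_\#m$ is the Lebesgue measure. By Theorem~\ref{area},
\[ m(E)\le|\Psi(E)|\le\int_E|\det D\Psi|\,dx ,\]
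which is (i).

By Lemma~\ref{extreme}, $m$ is concentrated on a level set of $w_P$. On that set $Dw_P=0$ almost everywhere for the Lebesgue measure, and hence $m$-a.e. This is (ii).

Taking $f$ independent of $y$ in \eqref{constraint} shows that $\mu$ is closed. Taking $f=y_P$ gives $\langle\mu,P\cdot q\rangle=1$. Hence $\langle\mu,Du_P^r\cdot q\rangle=1$ for the mollifications of $u_P$. By (i) and dominated convergence, $\langle\mu,Du_P\cdot q\rangle=1$. Since $\Phi\le1+2\eps$ on $\Sigma$, we obtain (iii).
\end{proof}

\section{A volume estimate for adjacent facets}

The next result is the core of the paper. Its right-hand side does not depend on the number of facets.

\begin{Theorem}\label{volume}
Let $\Phi$ be a metric, $0<\eps\le1/2$ and $K\in\K(\Phi,\eps)$. Let $F_1,\dots,F_N$ be pairwise adjacent facets of $K$ with nonresonant normals. Then
\[ \sum_{j=1}^N|C(F_j)|\ \le\ V(\Phi,\eps):=4R_\Phi\,\big(4n\,\delta_\Phi(4n\eps)\big)^{n-1}.\]
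\end{Theorem}

We begin with a statement of linear algebra.

\begin{Lemma}\label{rigid}
Let $F_j=F(\omega_j)$, $j\in J$, be finitely many pairwise adjacent facets of a convex body $K$. Let $A_j$ be $n\times n$ matrices such that $A_iP=A_jP$ for all $P\in F_i\cap F_j$. Assume that each set $A_jF_j$ has diameter at most $D$ and contains a point of norm at most $R$. Then
\[ \sum_{j\in J}|\det A_j|\,|C(F_j)|\le2R\,(2D)^{n-1}.\]
\end{Lemma}

\begin{proof}
We first find an affine map $T$ which equals $A_j$ on $F_j$ for every $j$. If $J$ has one element there is nothing to do. For $i\ne j$, the set $F_i\cap F_j$ spans the hyperplane $(\omega_i-\omega_j)^\perp$. So there is a vector $c_{ij}=c_{ji}$ with
\[ (A_i-A_j)P=\big((\omega_i-\omega_j)\cdot P\big)\,c_{ij}\qquad\text{for all } P\in\R^n .\]
For three distinct indices, these relations give
\[ \big((\omega_i-\omega_j)\cdot P\big)(c_{ij}-c_{il})+\big((\omega_j-\omega_l)\cdot P\big)(c_{jl}-c_{il})=0 .\]
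The points $\omega_i,\omega_j,\omega_l$ are not collinear, so $c_{ij}=c_{jl}=c_{il}$. Thus all the $c_{ij}$ equal one vector $c$, and the affine map
\[ T(P)=A_jP+(1-\omega_j\cdot P)\,c\]
does not depend on $j$. It has the required property.

Any two of the sets $TF_j=A_jF_j$ intersect, so their union has diameter at most $2D$. Let $\pi_1,\dots,\pi_n$ be the projections of $\R^n$ onto the coordinate hyperplanes, and let $|\cdot|_{n-1}$ denote $(n-1)$-dimensional measure. The set $A_jC(F_j)$ is a cone with base $TF_j$ and height at most $R$. Hence
\begin{equation}\label{cone}
|\det A_j|\,|C(F_j)|\le\frac Rn\,|TF_j|_{n-1}\le\frac Rn\sum_{l=1}^n|\pi_lTF_j|_{n-1}.
\end{equation}

Fix $l$. If the affine map $\pi_lT$ has rank less than $n-1$, the corresponding terms vanish. Otherwise its fibers are parallel lines. The facets parallel to these lines have null image, and so do the relative boundaries of all the facets. By convexity of $K$, each line meets the relative interior of at most two of the remaining facets. Therefore
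\[ \sum_j|\pi_lTF_j|_{n-1}\le2\,\Big|\bigcup_j\pi_lTF_j\Big|_{n-1}\le2\,(2D)^{n-1}.\]
Summing \eqref{cone} over $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
Put $\delta=\delta_\Phi(4n\eps)$. In each $F_j$ choose points $P_{j,1},\dots,P_{j,n}$ whose determinant has maximal absolute value. By Cramer's rule, every $P\in F_j$ can be written as
\begin{equation}\label{cramer}
P=\sum_l\lambda_lP_{j,l},\qquad|\lambda_l|\le1,\qquad\sum_l\lambda_l=1 .
\end{equation}
Let $\PP$ consist of all these points, together with $n-1$ affinely independent points of $F_i\cap F_j$ for each pair $i\ne j$. Theorem~\ref{facet} provides $\Psi_j$, $\mu_j$ and $m_j$ for each $j$, with the same subsolutions $u_P$. We set $A_j=(D\Psi_j)^T$.

Let $E_j$ be the Borel set of points $x$ where $\Psi_j$ and all the $u_P$ are differentiable, and where
\begin{align}
&A_j(x)P=Du_P(x)\in Z_\Phi(x) &&\text{for all } P\in\PP\cap F_j,\label{E1}\\
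&|Du_{P_{j,l}}(x)-Du_{P_{j,1}}(x)|\le\delta &&\text{for } l=1,\dots,n.\label{E2}
\end{align}
We claim that $m_j(E_j)\ge1/2$. Differentiability and \eqref{E1} hold $m_j$-a.e., by (i) and (ii) of Theorem~\ref{facet}. The functions $\Phi-Du_{P_{j,l}}\cdot q$ are nonnegative $\mu_j$-a.e. By (iii), each of them exceeds $4n\eps$ on a set of $\mu_j$-measure at most $1/(2n)$. Since $\Phi\ge1$ on $\Sigma$, the inequalities
\[ Du_{P_{j,l}}(x)\cdot q\ge(1-4n\eps)\,\Phi(x,q),\qquad l=1,\dots,n,\]
hold simultaneously on a set of $\mu_j$-measure at least $1/2$. They imply \eqref{E2} by the definition of $\delta$, and the claim follows. Using (i) again, we get
\begin{equation}\label{lower}
\int_{E_j}|\det A_j|\,dx\ge\frac12 .
\end{equation}

Now fix $x$, and let $J=\{j\mid x\in E_j\}$. For distinct $i,j\in J$, property \eqref{E1} shows that $A_i(x)$ and $A_j(x)$ agree at $n-1$ affinely independent points of $F_i\cap F_j$, and so on all of it. By \eqref{cramer}--\eqref{E2}, the set $A_j(x)F_j$ has diameter at most $2n\delta$. It contains $Du_{P_{j,1}}(x)$, whose norm is at most $R_\Phi$. Lemma~\ref{rigid} yields
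\[ \sum_{j=1}^N\mathbf 1_{E_j}(x)\,|\det A_j(x)|\,|C(F_j)|\le2R_\Phi\,(4n\delta)^{n-1}.\]
We integrate this inequality over $\T^n$ and use \eqref{lower}.
\end{proof}

\begin{Corollary}\label{novertex}
If $\Phi$ is a strict metric, every facet of $K(\Phi)$ has a resonant normal.
\end{Corollary}

\begin{proof}
We have $K(\Phi)\in\K(\Phi,\eps)$ for every $\eps$, and $V(\Phi,\eps)\to0$ as $\eps\to0$ by \eqref{strict}. Apply Theorem~\ref{volume} with $N=1$.
\end{proof}

\section{Convex bodies spanned by an arc}\label{arcs}

From now on $n\ge4$. Let $B_0$ be a centrally symmetric convex body with $C^1$ boundary, let $h_0$ be its support function, and let $\omega_0\notin B_0$. There is a covector $P_0$ with $P_0\cdot\omega_0=1>h_0(P_0)$. After a linear change of coordinates we may assume that $\omega_0=P_0=e_4$.

The construction uses a small rational number $\tau>0$ and a number $0<\eta\le1/10$, both to be fixed below. Let
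\[ \nu(t)=(\tau,\ \tau t,\ \tau t^2,\ -\tau^2t^3,\ \tau t^4,\ \dots,\ \tau t^{n-1}),\]
where only the first four entries are present if $n=4$. A function $\theta:[-2,2]\to\R$ is \emph{admissible} if it is nondecreasing and $|\theta(s)-s|\le\eta$ for all $s$. It defines the arc
\[ \gamma_\theta(s)=e_4+\int_{-2}^s\nu(\theta(t))\,dt,\qquad -2\le s\le 2 .\]
Let $B_\theta$ be the convex hull of $B_0$, of the arcs $\pm\gamma_\theta$, and of the four closed balls of radius $r_0=\tau^2/20$ centered at their endpoints. We put $K_\theta=B_\theta^\circ$. With the notation $f_P(s)=P\cdot\gamma_\theta(s)$, the support function of $B_\theta$ is
\[ h_\theta(P)=\max\Big\{h_0(P),\ \max_s|f_P(s)|,\ \max_\pm|f_P(\pm2)|+r_0|P|\Big\},\]
and $K_\theta=\{h_\theta\le1\}$. Both $B_\theta$ and $K_\theta$ depend continuously on $\theta$ in the $L^1$ norm.

\begin{Proposition}\label{smooth}
If $\theta$ is admissible and continuous, then $B_\theta$ has no vertex.
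\end{Proposition}

\begin{proof}
A vertex $\omega$ is an extreme point, so it belongs to one of the generating sets. If it belongs to $B_0$ or to one of the balls, then $B_\theta$ has only one supporting hyperplane at $\omega$, and $F(\omega)$ is a point. Otherwise $\omega=\pm\gamma_\theta(s)$ with $|s|<2$. The arc is of class $C^1$, so every $P\in F(\omega)$ is orthogonal to $\gamma_\theta'(s)\ne0$. Together with $P\cdot\omega=1$, this gives $\dim F(\omega)\le n-2$. In neither case is $\omega$ a vertex.
\end{proof}

Step functions behave in the opposite way. We call an admissible $\theta$ a \emph{staircase} if there are points $-2=s_0<s_1<\dots<s_{N+1}=2$ and values $t_0<\dots<t_N$ with $\theta=t_j$ on $(s_j,s_{j+1})$. Its \emph{mesh} is the largest of the numbers $s_j-s_{j-1}$ and $t_j-t_{j-1}$. It is \emph{generic} if $s_1,\dots,s_N,t_0,\dots,t_N$ are algebraically independent over $\Q$. We write $\omega_j=\gamma_\theta(s_j)$, which agrees with the previous meaning of $\omega_0$.

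\begin{Theorem}\label{family}
For every sufficiently small $\tau$, there are positive numbers $\eta$, $\kappa$, $d_0$ with the following property. Let $\theta$ be a generic staircase of mesh at most $d_0$, and let $A$ be an invertible matrix. Then $AK_\theta$ has a family of pairwise adjacent facets $F_j$, with nonresonant normals, such that
\[ \sum_j|C(F_j)|\ge\kappa\,|\det A| .\]
\end{Theorem}

The proof relies on three lemmas. We say that $P$ is \emph{controlled by the arc} if
\begin{equation}\label{controlled}
\min f_P>0,\qquad h_0(P)<\max f_P,\qquad \max_\pm f_P(\pm2)+r_0|P|<\max f_P .
\end{equation}
In this case $h_\theta(P)=\max f_P$. With a cubic polynomial $p(t)=-t^3+p_2t^2+p_1t+p_0$ we associate the covector
\[ P[p]=(\tau p_0,\ \tau p_1,\ \tau p_2,\ 1,\ 0,\dots,0),\]
for which
\begin{equation}\label{fP}
f_{P[p]}(s)=1+\tau^2\int_{-2}^sp(\theta(t))\,dt .
\end{equation}

\begin{Lemma}\label{cubic}
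Let $\tau$ be sufficiently small. If $p(t)=-(t-a)(t-b)(t-c)$ with $a,b,c\in[-1,1]$, then $P[p]$ is controlled by the arc, for every $\eta\le1/10$ and every admissible $\theta$.
\end{Lemma}

\begin{proof}
Write $P=P[p]$. As $\tau\to0$ we have $P\to e_4$ and $f_P\to1$, uniformly in $a,b,c,\theta$. Since $h_0(e_4)<1$, the first two conditions in \eqref{controlled} hold for small $\tau$. We may also assume $|P|\le2$.

For $t\ge 1.1$ we have $\theta(t)\ge t-0.1$, so $p(\theta(t))\le-(t-1.1)^3$. By \eqref{fP},
\[ f_P(1.1)-f_P(2)\ge\frac{(0.9)^4}4\,\tau^2>\frac{\tau^2}{10}\ge r_0|P| .\]
The same estimate holds for $f_P(-1.1)-f_P(-2)$.
\end{proof}

We fix $\tau<1/4$ as in Lemma~\ref{cubic}. For a staircase $\theta$ we put $J=\{j\mid |s_j|<1/2\}$. If the mesh is at most $1/4$, then $J$ has at least two elements.

\begin{Lemma}\label{adjacent}
Let $\theta$ be a staircase of mesh at most $1/4$. The sets $F(\omega_j)$, $j\in J$, are pairwise adjacent facets of $K_\theta$.
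\end{Lemma}

\begin{proof}
Let $i<j$ belong to $J$. Choose $a\in(t_{i-1},t_i)$ and $c\in(t_{j-1},t_j)$. The function $w=(\theta-a)(c-\theta)$ is positive on $(s_i,s_j)$, so we may define
\[ b=\int_{s_i}^{s_j}\theta\,w\,dt\Big/\int_{s_i}^{s_j}w\,dt\ \in[t_i,t_{j-1}].\]
The numbers $a,b,c$ lie in $[-1,1]$. Let $p(t)=-(t-a)(t-b)(t-c)$ and $P=P[p]$.

The function $p(\theta)$ is positive on $(-2,s_i)$ and negative on $(s_j,2)$. On $(s_i,s_j)$ it equals $w\,(\theta-b)$, which has integral zero. Hence $f_P(s_i)=f_P(s_j)$ by \eqref{fP}. If $j>i+1$, then $t_i<b<t_{j-1}$. In that case $f_P$ first decreases and then increases on $[s_i,s_j]$, strictly so on the first and the last step. In all cases, the maximum of $f_P$ over the points $s_0,\dots,s_{N+1}$ is attained exactly at $s_i$ and $s_j$.

The arc is polygonal, and $P$ is controlled by it. Therefore, near the point $P/h_\theta(P)$, the body $K_\theta$ coincides with
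\[ \{P'\mid P'\cdot\omega_i\le1,\ \ P'\cdot\omega_j\le1\},\]
and both constraints are active at that point. Moreover $\omega_i\ne\omega_j$, since the first coordinate of $\gamma_\theta$ is strictly increasing. So $F(\omega_i)$ and $F(\omega_j)$ are adjacent facets.
\end{proof}

\begin{Lemma}\label{resonance}
Let $\theta$ be a generic staircase and $M$ an invertible real matrix. At most $n^2$ of the vectors $M\omega_1,\dots,M\omega_N$ are resonant.
\end{Lemma}

\begin{proof}
Let $\mathbb K_0$ be the field generated over $\Q$ by the entries of $M$, and let $\mathbb K_j=\mathbb K_{j-1}(s_j,t_{j-1})$ for $1\le j\le N$. Since
\[ \omega_j=\omega_{j-1}+(s_j-s_{j-1})\,\nu(t_{j-1}),\]
the coordinates of $\omega_j$ belong to $\mathbb K_j$.

Suppose that $k\cdot M\omega_j=0$ with $k\in\Z^n\setminus\{0\}$, and put $\xi=M^Tk\ne0$. The polynomial
\[ \xi\cdot\omega_{j-1}+(Y_1-s_{j-1})\ \xi\cdot\nu(Y_2)\ \in\mathbb K_{j-1}[Y_1,Y_2]\]
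is not zero, and it vanishes at $(s_j,t_{j-1})$. Hence $\mathbb K_j$ has transcendence degree at most $1$ over $\mathbb K_{j-1}$.

If this happens for $N_0$ indices, the transcendence degree of $\mathbb K_N$ over $\Q$ is at most $n^2+2N-N_0$. By genericity it is at least $2N$, so $N_0\le n^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
For $\theta(s)=s$ and $P=e_4=P[-t^3]$ we have
\[ f_P(s)=1+\tau^2(4-s^4/4).\]
Thus \eqref{controlled} holds, together with
\begin{equation}\label{middle}
\max_{|s|\ge1/2}f_P(s)<f_P(0),\qquad \max f_P<2 .
\end{equation}
All these inequalities are strict. We can therefore fix $\eta$, and a ball $U$ centered at $e_4$, so that \eqref{controlled} and \eqref{middle} hold for all $P\in U$ and all admissible $\theta$.

Let $\theta$ be a staircase of mesh $d\le1/4$, and put $C_j=C(F(\omega_j))$ for $j\in J$. If $P\in U$, the piecewise affine function $f_P$ attains its maximum at some $s_j$ with $j\in J$. Then $P/h_\theta(P)\in F(\omega_j)$, and so $P/2\in C_j$. It follows that
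\begin{equation}\label{total}
\sum_{j\in J}|C_j|\ge2\kappa,\qquad\text{where }\ \kappa=2^{-n-1}|U| .
\end{equation}

On the other hand, if $P\in C_j$ then $f_P$ is maximal at $s_j$, so that
\[ P\cdot\nu(t_{j-1})\ge0\ge P\cdot\nu(t_j).\]
Since $C_j\subset B_0^\circ$, this gives $|P\cdot\nu(t_j)|\le c_1d$. As $|\nu(t_j)|\ge\tau$, we deduce $|C_j|\le c_2d$. The constants $c_1,c_2$ depend only on $n$, $\tau$ and $B_0$. We choose $d_0\le1/4$ with $n^2c_2d_0\le\kappa$.

Now let $\theta$ be generic, with mesh at most $d_0$. By Lemma~\ref{adjacent}, the sets $AF(\omega_j)$, $j\in J$, are pairwise adjacent facets of $AK_\theta$. Their normals are $(A^T)^{-1}\omega_j$. We discard the resonant ones, of which there are at most $n^2$ by Lemma~\ref{resonance}. By \eqref{total} and the choice of $d_0$, the cones over the remaining facets have total volume at least $\kappa|\det A|$.
\end{proof}

\section{Non-realization results}

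We keep the data of Section~\ref{arcs}, with $\tau,\eta,\kappa,d_0$ as in Theorem~\ref{family}. Let $\Theta$ be the set of continuous admissible functions. It is a complete metric space for the uniform distance.

\begin{Theorem}\label{main}
Let $n\ge4$. For all $\theta$ in a residual subset of $\Theta$, the centrally symmetric convex body $B_\theta$ has no vertex and is not realizable.
\end{Theorem}

For an integer $l\ge1$, let $\mathcal A_l$ be the compact set of invertible matrices whose operator norms satisfy $\|A\|\le l$ and $\|A^{-1}\|\le l$. On $\mathcal A_l$ we have $|\det A|\ge l^{-n}$.

\begin{Lemma}\label{nowhere}
If $V(\Phi,\eps)<\kappa\,l^{-n}$, then the set
\[ \Theta(\Phi,\eps,l)=\{\theta\in\Theta\mid AK_\theta\in\K(\Phi,\eps)\ \text{for some } A\in\mathcal A_l\}\]
is nowhere dense in $\Theta$.
\end{Lemma}

\begin{proof}
The set $\mathcal A_l$ is compact, $\K(\Phi,\eps)$ is closed, and $K_\theta$ is $L^1$-continuous in $\theta$. Hence the condition defining $\Theta(\Phi,\eps,l)$ is stable under $L^1$ convergence of admissible functions, continuous or not. In particular $\Theta(\Phi,\eps,l)$ is closed.

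Suppose that it has an interior point $\theta_0$. Replacing $\theta_0$ by a nearby convex combination with the identity, we may assume that $\max_s|\theta_0(s)-s|<\eta$. There is then $\sigma>0$ with two properties. Every nondecreasing function within uniform distance $\sigma$ of $\theta_0$ is admissible, and every continuous one belongs to $\Theta(\Phi,\eps,l)$.

Algebraically independent tuples are dense, and $\theta_0$ is uniformly continuous. So there is a generic staircase $\theta$ of mesh at most $d_0$ within distance $\sigma/2$ of $\theta_0$. We replace its jumps by affine pieces on shorter and shorter intervals. This produces elements of $\Theta(\Phi,\eps,l)$ converging to $\theta$ in $L^1$. Consequently $AK_\theta\in\K(\Phi,\eps)$ for some $A\in\mathcal A_l$. Theorems~\ref{family} and~\ref{volume} now give
\[ \kappa\,l^{-n}\le\kappa\,|\det A|\le V(\Phi,\eps),\]
contrary to the assumption.
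\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We view metrics as elements of the separable Banach space $C(\T^n\times\{|q|=1\})$. Fix $l$, and let $\Phi'$ be a strict metric. For small $\eps$, put $\Phi=(1-\eps)^{-1/2}\Phi'$. Then $\Phi'$ belongs to the open set
\[ O(\Phi,\eps)=\{\Phi''\mid(1-\eps)\Phi<\Phi''<\Phi\ \text{ on }\T^n\times\{|q|=1\}\}.\]
We have $R_\Phi\le2R_{\Phi'}$ and $\delta_\Phi\le2\delta_{\Phi'}$. By \eqref{strict}, we can therefore choose $\eps$ so that $V(\Phi,\eps)<\kappa\,l^{-n}$.

By the Lindel\"of property, countably many of these sets cover all strict metrics. Call them $O(\Phi_{l,i},\eps_{l,i})$, $i\ge1$.

If $B_\theta$ is realizable, Proposition~\ref{reduce} gives $AK_\theta=K(\Phi')$ for some strict metric $\Phi'$ and some invertible $A$. Choose $l$ with $A\in\mathcal A_l$, and then $i$ with $\Phi'\in O(\Phi_{l,i},\eps_{l,i})$. We obtain $\theta\in\Theta(\Phi_{l,i},\eps_{l,i},l)$.

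By Lemma~\ref{nowhere}, the functions $\theta$ for which $B_\theta$ is realizable thus form a meagre set. The absence of vertices is Proposition~\ref{smooth}.
\end{proof}

\begin{Corollary}
For $n\ge4$, the non-realizable bodies without vertices are dense among the centrally symmetric convex bodies of $\R^n$.
\end{Corollary}

\begin{proof}
Approximate the given body by a symmetric body $B_0$ with $C^1$ boundary, and take $\omega_0\notin B_0$ close to $B_0$. As $\tau\to0$, the bodies $B_\theta$ converge to the convex hull of $B_0\cup\{\pm\omega_0\}$, uniformly in $\theta$. By Baire's theorem, the residual set of Theorem~\ref{main} is not empty.
\end{proof}

Together with Proposition~\ref{stablenorm}, this proves the theorem stated in the Introduction.

\begin{Remark}
The restriction $n\ge4$ comes only from Section~\ref{arcs}. In $\R^3$ the adjacency graph of the facets is planar, so at most four facets can be pairwise adjacent. Theorem~\ref{volume} then says nothing useful about a large family of small facets.
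\end{Remark}

\appendix

\section{Stable norms}\label{stable}

Let $g$ be a continuous Riemannian metric on $\R^n$, periodic with respect to a lattice $\Lambda$, and let $d_g$ be its distance. The stable norm is $\|z\|=\lim_{t\to\infty}d_g(0,tz)/t$. For $g=a^{-2}|dx|^2$, its unit ball is the effective front of the velocity $a$, see \cite{JTY1,TY}. We recall the proof of the following standard fact.

\begin{Proposition}\label{stablenorm}
Let $H(x,p)$ be the norm of the covector $p$ with respect to $g$ at $x$. Then $\{\Hb\le1\}$ is the polar of the unit ball of the stable norm. In particular, this ball is realizable.
\end{Proposition}

\begin{proof}
The Hamiltonian satisfies \eqref{A1}--\eqref{A3}, and $\min\Hb=0$. By mollification, a Lipschitz function $u$ satisfies $H(x,Du)\le1$ a.e.\ exactly when it is $1$-Lipschitz for $d_g$.

If $\Hb(P)\le1$, it follows that $P\cdot z\le d_g(0,z)$ for all $z\in\Lambda$. Hence $P\cdot z\le\|z\|$ on $\Lambda$, and then on $\R^n$.

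Conversely, assume that $P\cdot z\le\|z\|$ for all $z$. By subadditivity, $\|z\|\le d_g(0,z)$ for $z\in\Lambda$. The function
\[ u(x)=\inf_{z\in\Lambda}\big(P\cdot z+d_g(z,x)\big)\]
therefore satisfies $u(0)=0$. It is finite and $1$-Lipschitz for $d_g$, and $u-P\cdot x$ is periodic. Thus $\Hb(P)\le1$.
\end{proof}

\section{Separation theorem and area formula}

The first statement combines the Hahn--Banach and Riesz theorems. For the second, see \cite{EvGa}.

\begin{Theorem}\label{separation}
Let $S$ be a compact metric space, $\G\subset C(S)$ a nonempty open convex set, and $L\notin\G$. There is a nonzero finite signed Borel measure $\mu$ on $S$ such that $\langle\mu,f\rangle\ge\langle\mu,L\rangle$ for all $f\in\overline\G$.
\end{Theorem}

\begin{Theorem}\label{area}
Let $\Psi:\T^n\to\T^n$ be Lipschitz and let $E\subset\T^n$ be a Borel set. Then $\Psi(E)$ is Lebesgue measurable, and $|\Psi(E)|\le\int_E|\det D\Psi|\,dx$. Moreover, the gradient of a real-valued Lipschitz function vanishes a.e.\ on each of its level sets.
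\end{Theorem}

\begin{thebibliography}{99}

\bibitem{BB} I. Babenko, F. Balacheff, \emph{Sur la forme de la boule unit\'e de la norme stable unidimensionnelle}, Manuscripta Math. 119 (2006), 347--358.

\bibitem{BJ} J. M. Ball, R. D. James, \emph{Fine phase mixtures as minimizers of energy}, Arch. Rational Mech. Anal. 100 (1987), 13--52.

\bibitem{Ba} V. Bangert, \emph{Geodesic rays, Busemann functions and monotone twist maps}, Calc. Var. Partial Differential Equations 2 (1994), 49--63.

\bibitem{BIK} D. Burago, S. Ivanov, B. Kleiner, \emph{On the structure of the stable norm of periodic metrics}, Math. Res. Lett. 4 (1997), 791--808.

\bibitem{EvGa} L. C. Evans, R. F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem{EG} L. C. Evans, D. Gomes, \emph{Effective Hamiltonians and averaging for Hamiltonian dynamics I}, Arch. Ration. Mech. Anal. 157 (2001), 1--33.

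\bibitem{Ga} D. Gale, \emph{Neighborly and cyclic polytopes}, Proc. Sympos. Pure Math. 7, Amer. Math. Soc., 1963, 225--232.

\bibitem{HM} O. H\"aggstr\"om, R. Meester, \emph{Asymptotic shapes for stationary first passage percolation}, Ann. Probab. 23 (1995), 1511--1522.

\bibitem{He} G. A. Hedlund, \emph{Geodesics on a two-dimensional Riemannian manifold with periodic coefficients}, Ann. of Math. 33 (1932), 719--739.

\bibitem{IMT} H. Ishii, H. Mitake, H. V. Tran, \emph{The vanishing discount problem and viscosity Mather measures. Part 1: the problem on a torus}, J. Math. Pures Appl. 108 (2017), 125--149.

\bibitem{IS} H. Ishii, A. Siconolfi, \emph{The vanishing discount problem for Hamilton--Jacobi equations in the Euclidean space}, Comm. Partial Differential Equations 45 (2020), 525--560.

\bibitem{JTY1} W. Jing, H. V. Tran, Y. Yu, \emph{Effective fronts of polytope shapes}, Minimax Theory Appl. 5 (2020); arXiv:1909.11067.

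\bibitem{JTY2} W. Jing, H. V. Tran, Y. Yu, \emph{Effective fronts of polygon shapes in two dimensions}, arXiv:2112.10747.

\bibitem{Mane} R. Ma\~n\'e, \emph{Generic properties and problems of minimizing measures of Lagrangian systems}, Nonlinearity 9 (1996), 273--310.

\bibitem{Ma} D. Massart, \emph{Vertices of Mather's beta function, II}, Ergodic Theory Dynam. Systems 29 (2009); arXiv:math/0612019.

\bibitem{Tr} H. V. Tran, \emph{Hamilton--Jacobi equations: theory and applications}, Graduate Studies in Mathematics 213, Amer. Math. Soc., 2021.

\bibitem{TY} H. V. Tran, Y. Yu, \emph{Differentiability of effective fronts in the continuous setting in two dimensions}, Int. Math. Res. Not. IMRN 2024, no. 7, 5548--5585; arXiv:2203.13807.

\end{thebibliography}

\end{document}
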